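# Semi-infinite cohomology of simple modules and BGG resolutions for Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An integrable simple highest weight module over a symmetrizable Kac–Moody algebra has a resolution by Verma modules ([BGG], [RW]). Its terms record the homology of $\mathfrak n_-$ with coefficients in the module [GL]. For the other simple modules the corresponding role is played by Kazhdan–Lusztig polynomials (see [KT]).

For affine algebras Feigin and Frenkel [FF] replaced $\mathfrak n_-$ by a subalgebra of semi-infinite size, and Verma modules by Wakimoto modules. Arkhipov [Ar1] obtained their two-sided resolution as a limit of BGG resolutions twisted by elements of the Weyl group, and raised the question of general symmetrizable algebras. Arakawa [A] extended the resolution to admissible modules over affine algebras.

Outside affine type the limit method has a basic restriction. The Weyl group preserves the set of positive imaginary roots, so no limit of twists reaches a Borel subalgebra that cuts the imaginary cone in two.

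**1.1.** We treat an arbitrary symmetrizable Kac–Moody algebra $\mathfrak g$ and an arbitrary total order $\prec$ on its root lattice $Q$, compatible with addition. Put
$$\mathfrak a=\bigoplus_{\alpha\succ0}\mathfrak g_\alpha,\qquad \bar{\mathfrak a}=\bigoplus_{\alpha\prec0}\mathfrak g_\alpha .$$
Our main result is a semi-infinite Kazhdan–Lusztig theorem. It computes the semi-infinite cohomology of $\bar{\mathfrak a}$ with coefficients in every simple module linked to a regular dominant weight.

Call $\lambda\in\mathfrak h^*$ *regular dominant* if

- $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{\le0}$ for all positive real roots $\alpha$, and
- $2(\lambda+\rho,\beta)\ne(\beta,\beta)$ for all positive imaginary roots $\beta$.

Dominant integral weights and admissible weights are examples. Let $\Phi$ be the set of real roots integral for $\lambda$, and $\mathcal W$ its Weyl group, with length function $\ell$. Let $\mathcal O_\lambda$ be the category of weight modules with finite dimensional weight spaces and weights $\le\lambda$ whose composition factors are among the $L(x\cdot\lambda)$, $x\in\mathcal W$.

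For a reduced expression $x=s_1\cdots s_n$ in $\mathcal W$, the roots $\beta_k=s_1\cdots s_{k-1}\alpha_{s_k}$ form the set $N(x)=\Phi^+\cap x\Phi^-$. Put $\epsilon_k=1$ if $\beta_k\succ0$, and $\epsilon_k=-1$ otherwise. The Hecke algebra of $\mathcal W$ has generators $\delta_s$ with $\delta_s^2=(v^{-1}-v)\delta_s+1$, and the Kazhdan–Lusztig basis $b_y$ with $b_s=\delta_s+v$. Set
$$\ell_\prec(x)=\epsilon_1+\dots+\epsilon_n,\qquad \delta_{s_1}^{\epsilon_1}\cdots\delta_{s_n}^{\epsilon_n}=\sum_y g^\prec_{y,x}(v)\,b_y .$$

**Theorem A:** *Let $\lambda$ be regular dominant and $M\in\mathcal O_\lambda$.*

*(i) All weights of $H^{\frac\infty2+\bullet}(\bar{\mathfrak a},M)$ lie in $\mathcal W\cdot\lambda$.*

*(ii) For $x\in\mathcal W$ there is a bounded complex $\mathcal F_x$ of projective objects of $\mathcal O_\lambda$, depending only on $x$ and the signs $\epsilon_k$, with an isomorphism natural in $M$*
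$$H^{\frac\infty2+i}(\bar{\mathfrak a},M)_{x\cdot\lambda}\cong H^i\operatorname{Hom}_{\mathfrak g}(\mathcal F_x,M).$$

*(iii) For all $x,y\in\mathcal W$,*
$$\sum_{i\in\mathbb Z}(-v)^i\dim H^{\frac\infty2-i}\big(\bar{\mathfrak a},L(y\cdot\lambda)\big)_{x\cdot\lambda}=g^\prec_{y,x}(v).$$

In particular, the space in (iii) vanishes unless $i\equiv\ell(x)-\ell(y)\pmod 2$. Its total dimension is the value at $1$ of an inverse Kazhdan–Lusztig polynomial, whatever the order. The imaginary roots enter the semi-infinite complex in an essential way, yet their signs have no effect on the answer.

The Wakimoto module $W(\mu)$ is obtained by semi-infinite induction from $\mathfrak h\oplus\mathfrak a$ (see 2.3.3). It has the character of the Verma module $M(\mu)$.

**Theorem B:** *Let $\lambda$ be regular dominant. There is a complex of $\mathfrak g$-modules*
$$\cdots\to\bigoplus_{\ell_\prec(x)=1}W(x\cdot\lambda)\to\bigoplus_{\ell_\prec(x)=0}W(x\cdot\lambda)\to\bigoplus_{\ell_\prec(x)=-1}W(x\cdot\lambda)\to\cdots$$
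*whose only cohomology is $L(\lambda)$, at the term $\ell_\prec=0$.*

For affine $\mathfrak g$ and a lexicographic order in which the finite part of a root is compared first, this gives resolutions as in [FF], [Ar1], [A]. For an example of a different kind, let $\mathfrak g$ be hyperbolic of rank two. Define $\prec$ by an irrational linear form whose kernel passes through the interior of the imaginary cone. For integral $\lambda$ the map $\ell_\prec:\mathcal W\to\mathbb Z$ is then bijective, so there is one Wakimoto module in each degree.

Singular weights, and weights such as those of critical level, are not treated here.

**1.2.** The proofs use the following earlier ideas.

- The definition of Wakimoto modules and the standard resolution follow [Ar1] and Voronov [V2].
- Twisted lengths and the braids $\prod\sigma_{s_k}^{\epsilon_k}$ are due to Dyer (see [D], [DG]).
- Gobet [G] constructed twisted filtrations of Soergel bimodules. He also proved that the Rouquier complexes of these braids are linear when the twist is an inversion set or the complement of one. Our orders are usually not of this kind, so we prove linearity for them in 3.4.
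- The argument in 3.3.2 adapts one of Libedinsky and Williamson [LW].
- The description of projective modules follows Soergel, Fiebig [Fi1] and Braden–MacPherson [BM], with Whittaker coinvariants used as in Backelin [B]. We give proofs because $\mathcal O_\lambda$ need not be a whole block in indefinite type.
- Deformation was applied to twisted Verma modules by Andersen and Lauritzen [AL].

**1.3.** The paper is organized as follows. In the second section we define Wakimoto modules and filter the standard resolution by the order $\prec$. In the third section we study the Rouquier complexes attached to $\prec$. In the fourth section we pass from projective modules to Soergel bimodules and identify Wakimoto modules by a calculation in codimension one. This calculation takes the place of the limit procedure. In the fifth section we prove the two theorems.

## 2. The semiregular bimodule and Wakimoto modules

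### 2.1. Notation

Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$, $U=U(\mathfrak g)$, and $D=\prod_{\alpha>0}(1-e^{-\alpha})^{\dim\mathfrak g_\alpha}$. The symbol $\le$ denotes the usual order on weights, and $\mu\prec\nu$ means $\nu-\mu\succ0$. An order $\prec$ is *standard* if $\mathfrak a=\mathfrak n_+$.

Let $R$ be the completion of the symmetric algebra of $\mathfrak h$ at the augmentation ideal. Let $\mathfrak m$ be its maximal ideal and $\mathbb K$ its fraction field. Every $R$-algebra $T$ comes with a map $\tau:\mathfrak h\to T$.

A *graded space over $T$* is a sum $V=\bigoplus_{\mu\le\lambda}V_\mu$ of finitely generated $T$-modules. A *module over $T$* is a graded space with a graded $T$-linear action of $\mathfrak g$, in which $h\in\mathfrak h$ acts on $V_\mu$ by $\mu(h)+\tau(h)$. We have Verma modules $M_T(\mu)$, dual Verma modules $M_T^\vee(\mu)$ and, over a field $k$, simple modules $L_k(\mu)$. For $T=R/\mathfrak m=\mathbb C$ the subscript is omitted.

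In this section $\lambda$ may be any weight.

### 2.2. Semi-infinite complexes

Let $\mathfrak c$ be one of $\mathfrak a$, $\bar{\mathfrak a}$, $\mathfrak q:=\mathfrak n_-\oplus\mathfrak n_+$. Put $\mathfrak c_\pm=\mathfrak c\cap\mathfrak n_\pm$ and
$$\Lambda_{\mathfrak c}=\Lambda(\mathfrak c_+^*)\otimes\Lambda(\mathfrak c_-),\qquad \deg\mathfrak c_+^*=1,\quad\deg\mathfrak c_-=-1 .$$
Duals are graded duals. The Euler characteristics of $\Lambda_{\mathfrak a}$ and $\Lambda_{\bar{\mathfrak a}}$ both equal $D$, and $\Lambda_{\mathfrak q}=\Lambda_{\mathfrak a}\otimes\Lambda_{\bar{\mathfrak a}}$.

Choose a basis of $\mathfrak c$ consisting of root vectors $x_i$ of weights $\gamma_i$. Let $c_{ij}^k$ be the structure constants, taken modulo $\mathfrak h$ when $\mathfrak c=\mathfrak q$. Let $\psi_i,\psi^i$ be the Clifford operators on $\Lambda_{\mathfrak c}$, of weights $\gamma_i,-\gamma_i$. Suppose each vector of a $\mathfrak g$-module $X$ is killed by almost all positive root spaces. Then
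$$d=\sum_i x_i\psi^i-\tfrac12\sum_{i,j,k}c_{ij}^k\,\psi^i\psi^j\psi_k$$
acts on $X\otimes\Lambda_{\mathfrak c}$. We use two standard facts ([Fe], [FGZ], [V1]).

- For $\mathfrak c=\mathfrak a$ or $\bar{\mathfrak a}$ we have $d^2=0$. Indeed the critical cocycle has weight zero, and no two roots of $\mathfrak c$ are opposite. The cohomology is denoted by $H^{\frac\infty2+\bullet}(\mathfrak c,X)$.
- For $\mathfrak c=\mathfrak q$, the operator $d$ is the differential of $\mathfrak g$ relative to $\mathfrak h$. The critical cocycle of $\mathfrak g$ is the coboundary of $2\rho$ (see [S1]). Hence $d^2=0$ on the $\mathfrak h$-coinvariants of $X\otimes\Lambda_{\mathfrak q}\otimes\mathbb C_{2\rho}$.

### 2.3. Wakimoto modules

Let $\mathsf N=U(\mathfrak n_+)^*$, with the bimodule structure $(xfy)(u)=f(yux)$.

**2.3.1. Theorem** ([Ar2]; [S1], Theorem 1.3 and its proof): *There is a $U$-bimodule $\mathsf S$ containing the $U(\mathfrak n_+)$-bimodule $\mathsf N$ such that*

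*(i) the multiplication maps $U(\mathfrak b_-)\otimes\mathsf N\to\mathsf S\leftarrow\mathsf N\otimes U(\mathfrak b_-)$ are bijective;*

*(ii) $hf-fh=-(\beta+2\rho)(h)f$ for $h\in\mathfrak h$ and $f\in(U(\mathfrak n_+)_\beta)^*$;*

*(iii) the map $p:\mathsf S\to U(\mathfrak b_-)$, $p(uf)=f(1)u$, commutes with right multiplication by $\mathfrak n_-$.*

Up to the shift by $2\rho$, the map $p$ is evaluation at $1$ in the description of $\mathsf S$ as a module coinduced from $\mathfrak b_-$.

For a graded space $V$ put $\mathsf S(V)=\bigoplus_\mu\mathsf S\otimes_{U(\mathfrak h)}V_\mu$, where $\mathfrak h$ acts on $V_\mu$ by $\mu+2\rho+\tau$. The left action makes $\mathsf S(V)$ a module over $T$, and
$$\mathsf S(V)\cong U(\mathfrak n_-)\otimes\mathsf N\otimes V\cong\mathsf N\otimes U(\mathfrak n_-)\otimes V \tag{1}$$
as graded spaces.

Let $\mathfrak g$ also act on $\mathsf S$ by $s\mapsto-sx$, and use this second action in the formula for $d$. We obtain two complexes of modules over $T$:
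$$C_T(\mu)=\mathsf S\big(T(\mu)\otimes\Lambda_{\mathfrak a}\big),\qquad \operatorname{St}(M)=\mathsf S(M\otimes\Lambda_{\mathfrak q}).$$
Here $T(\mu)$ is $T$ placed in weight $\mu$ with trivial action of $\mathfrak a$, and $M$ is any module over $T$. In each weight both complexes are finitely generated over $T$.

**2.3.2. Lemma:** *If $T$ is a field, both complexes have cohomology only in degree $0$.*

**Proof.** Write either complex as $\mathsf S(V\otimes\Lambda_{\mathfrak c})$. Since $\mathfrak c_+$ and $\mathfrak c_-$ are subalgebras, it is a bicomplex with $d=d_++d_-$. Here $d_+$ raises the degree in $\Lambda(\mathfrak c_+^*)$, and $d_-$ lowers the exterior power of $\mathfrak c_-$.

Each term of $d_+$ preserves or raises the weight of the factor $V\otimes\Lambda(\mathfrak c_-)$. By the first isomorphism in (1), the terms that preserve it form the cochain differential of $\mathfrak c_+$ with coefficients in $\mathsf N$. This module is cofree by the PBW theorem. So the cohomology of $d_+$ lies in $\Lambda^0(\mathfrak c_+^*)$, and that of $d$ lies in degrees $\le0$.

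Similarly, each term of $d_-$ preserves or lowers the weight of $V\otimes\Lambda(\mathfrak c_+^*)$. By the second isomorphism in (1), the terms that preserve it form the chain differential of $\mathfrak c_-$ with coefficients in the free module $U(\mathfrak n_-)$. So the cohomology of $d$ lies in degrees $\ge0$. ∎

**2.3.3. Definition:** The *Wakimoto module* is $W_T(\mu)=H^0(C_T(\mu))$.

By the Lemma for $R/\mathfrak m$, the weight spaces of $W_R(\mu)$ are free and $W_T(\mu)=T\otimes_RW_R(\mu)$. The character is $e^\mu D\cdot D^{-2}=\operatorname{ch}M(\mu)$.

### 2.4. The standard resolution

In this subsection $M$ is a module over a field $k$.

**2.4.1. Proposition:** *There is a natural isomorphism $H^0(\operatorname{St}(M))\cong M$.*

**Proof.** The two modules have the same character, by 2.3.2 and (1). Regard $\mathsf S(M)$ as the summand $\mathsf S(M\otimes1)$ of $\operatorname{St}(M)$. Define $\pi:\mathsf S(M)\to M$ by $\pi(s\otimes m)=p(s)m$; this is well defined by 2.3.1(ii).

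The component of a coboundary in $\mathsf S(M)$ is a sum of elements $sy\otimes m-s\otimes ym$ with $y\in\mathfrak n_-$. These are killed by $\pi$, by 2.3.1(iii). So $\pi$ induces a linear map $H^0\to M$.

The $\mathfrak n_+$-invariants of $\mathsf S(M)$ for the diagonal action are cocycles. View elements of $\mathsf N\otimes M$ as linear maps $U(\mathfrak n_+)\to M$. The invariant ones are the maps $u\mapsto um$, and they form a left $\mathfrak b_+$-submodule isomorphic to $M$. By (1) the space of all invariants is $U\otimes_{U(\mathfrak b_+)}M$, and $\pi$ restricts to the action map on it.

Thus $\pi$ is a surjective $\mathfrak g$-homomorphism on a submodule of $H^0$. Comparing characters finishes the proof. ∎

**2.4.2. Proposition:** *The complex $\operatorname{St}(M)$ has a natural filtration by subcomplexes $\operatorname{St}_{\succeq\mu}$, finite in each weight, with*
$$\operatorname{St}_{\succeq\mu}/\operatorname{St}_{\succ\mu}=C_k(\mu)\otimes(M\otimes\Lambda_{\bar{\mathfrak a}})_\mu\ \simeq\ W_k(\mu)\otimes H^{\frac\infty2+\bullet}(\bar{\mathfrak a},M)_\mu .$$

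**Proof.** Let $\operatorname{St}_{\succeq\mu}$ be the part in which the factor $M\otimes\Lambda_{\bar{\mathfrak a}}$ has weight $\succeq\mu$. This weight is preserved by the differential of $\mathfrak a$ on $\mathsf S\otimes\Lambda_{\mathfrak a}$, and by that of $\bar{\mathfrak a}$ on $M\otimes\Lambda_{\bar{\mathfrak a}}$.

For $x_i\in\mathfrak a$ and $x_j\in\bar{\mathfrak a}$, the remaining terms of $d$ are of two kinds.

- The term $x_i\psi^i$ acting on $M$, and $\psi^i\psi^j\psi_l$ with $x_l\in\bar{\mathfrak a}$. They change the weight by $\gamma_i\succ0$.
- The term $x_j\psi^j$ acting on $\mathsf S$, and $\psi^i\psi^j\psi_l$ with $x_l\in\mathfrak a$. They change it by $-\gamma_j\succ0$. ∎

**Remark:** All weights of the $\mu$-th subquotient are $\le\mu$. Given a weight $\kappa$, we can therefore coarsen the filtration to a finite one. Its subquotients are those of the Proposition with $\mu\ge\kappa$, together with complexes that have no weight $\ge\kappa$.

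**2.4.3. Corollary:** *Let $\Omega$ be a set of weights containing the highest weights of all composition factors of $M$ and of the modules $M_k(\nu)$, $\nu\in\Omega$. Then all weights of $H^{\frac\infty2+\bullet}(\bar{\mathfrak a},M)$ lie in $\Omega$.*

**Proof.** Let $\kappa$ be a counterexample that is maximal for $\le$. The modules $W_k(\nu)$ and $M_k(\nu)$ have the same composition factors. So in the finite filtration of the Remark, $L_k(\kappa)$ occurs in the cohomology of exactly one subquotient, the one with $\mu=\kappa$. By the long exact sequences it occurs in $H^\bullet(\operatorname{St}(M))=M$. This is a contradiction. ∎

## 3. Orders on the root lattice and Rouquier complexes

From now on $\lambda$ is regular dominant.

### 3.1. Recollections on Soergel bimodules

**3.1.1.** The simple roots $\Pi$ of $\Phi$ define a symmetrizable generalized Cartan matrix with Weyl group $\mathcal W$ ([KT], 2.2). They may be linearly dependent or infinite in number, so we use an auxiliary realization.

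Take the real vector space with basis $\alpha^\vee,d_\alpha$ ($\alpha\in\Pi$). Let $\beta\in\Pi$ pair with $\alpha^\vee$ by the Cartan matrix and with $d_\alpha$ by the Kronecker symbol. For each finite subset of $\Pi$ this is a Kac realization plus a trivial summand. Let $A$ be its symmetric algebra, with generators in degree $2$. The homomorphism $A\to R$ given by $\alpha^\vee\mapsto\alpha^\vee$, $d_\alpha\mapsto0$ sends each coroot to the corresponding coroot of $\Phi$.

Let $E$ be $A$, $R$ or a localization of one of them. A *lattice* over $E$ is a finitely generated torsion free module $B$ with a $\mathcal W$-grading of $B\otimes\operatorname{Frac}E$. Morphisms preserve the gradings. We write $B^x$ for the projection of $B$ to the $x$-component. Examples are $E_x$, which is $E$ placed at $x$, and
$$E_{x,s_\alpha x}=\{(a,b)\in E_x\oplus E_{s_\alpha x}:\ a\equiv b \bmod\alpha^\vee\}.$$
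We often use that a free module over $A$ or $R$ is the intersection of its localizations at the primes of height one.

**3.1.2.** *Soergel bimodules* are the direct sums of shifted summands of products of the bimodules $B_s=A\otimes_{A^s}A(1)$. Tensor products over $A$ are written as juxtaposition. A Soergel bimodule is a lattice for its left action: $f\in A$ acts from the right on the $x$-component by $x(f)$. Bimodule maps are the same as lattice maps.

We use the following results. That they apply to Kac realizations is explained in [Ri].

**(B1)** ([S2], [Fi2]) Up to shift, the indecomposables are the $B_y$, $y\in\mathcal W$. The support of $B_y$ is contained in $\{x\le y\}$, and $B_y^y$ has rank one. For every Soergel bimodule $B$, the modules $B$ and $B^x$ are free.

**(B2)** ([S2], §6; [Fi2]) Let $\alpha\in\Phi^+$. After all other positive coroots are inverted, $B$ is a summand of a sum of lattices $E_{x,s_\alpha x}$ and $E_x$ with $x<s_\alpha x$. Over a discrete valuation ring such a summand is itself such a sum, because these lattices have local endomorphism rings.

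**(B3)** [EW] The class of $B_y$ is $b_y$, where the shift $(1)$ corresponds to $v$. Apart from scalars, all nonzero homogeneous maps $B_y\to B_z$ have positive degree.

**(B4)** [Ro] The complexes $F_s=[B_s\to A(1)]$ and $F_s^{-1}=[A(-1)\to B_s]$, with $B_s$ in degree $0$, are mutually inverse and satisfy the braid relations up to homotopy.

Call a complex *linear* if it is homotopy equivalent to one whose $i$-th term is a sum of bimodules $B_y(i)$, for every $i$.

**(B5)** ([EW], Theorem 6.9) For a reduced word, $F_{s_1}\cdots F_{s_n}$ is linear. So is its dual $F_{s_1}^{-1}\cdots F_{s_n}^{-1}$.

### 3.2. Twisted Rouquier complexes

For any word $s_1\cdots s_n$ with product $x$, reduced or not, define $\beta_k$ and $\epsilon_k$ as in 1.1. Put
$$F_x^\prec=F_{s_1}^{\epsilon_1}\cdots F_{s_n}^{\epsilon_n}.$$

**3.2.1. Lemma** (Dyer): *The braid $\prod\sigma_{s_k}^{\epsilon_k}$ depends only on $x$ and $\prec$. Hence so do $\sum\epsilon_k$ and the homotopy type of $F_x^\prec$.*

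**Proof.** A subword $ss$ has opposite roots, so it contributes the trivial braid.

The $m$ roots of one side of a braid relation lie in an open half-plane, in angular order. So their signs change at most once, say after $a$ letters. The other side has the same roots in reverse order. The equality of the two signed words is then the braid relation, or its inverse, with $m-a$ letters moved across from each side. ∎

Define $\prec'$ by $\beta\succ'0\iff z\beta\succ0$. Concatenation of words gives
$$F^\prec_{x}\simeq F_z^\prec F^{\prec'}_{z^{-1}x},\qquad \ell_\prec(x)=\ell_\prec(z)+\ell_{\prec'}(z^{-1}x).\tag2$$

### 3.3. The twisted support filtration

We ignore grading shifts in this subsection. Call the pairs $\{x,s_\alpha x\}$ *edges*. A total order $\lhd$ on a subset of $\mathcal W$ is *admissible* if, on each edge $\{x,z\}$ in the subset, $x\lhd z$ means $x\cdot\lambda\prec z\cdot\lambda$.

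For a lattice $B$, let $\operatorname{gr}_xB\subset B^x$ be the quotient of the elements supported on $\{z\unlhd x\}$ by those supported on $\{z\lhd x\}$.

For each simple reflection $s$ there is an admissible order on $\mathcal W$ in which $x$ and $xs$ are always adjacent. To obtain it, order the cosets by $x\cdot\lambda+xs\cdot\lambda$, breaking ties arbitrarily, and order each coset admissibly. This works because $\langle x(\lambda+\rho),\alpha^\vee\rangle$ and $\langle xs(\lambda+\rho),\alpha^\vee\rangle$ have the same sign unless $s_\alpha x=xs$.

**3.3.1. Lemma** (cf. [G]): *For a Soergel bimodule $B$, the module $\operatorname{gr}_xB$ is free and does not depend on the admissible order.*

**Proof.** Suppose the subquotients are free for one admissible order on the support. Any other admissible order is reached by transposing adjacent elements $x,z$ that do not form an edge. The subquotient of $B$ supported on $\{x,z\}$ is free. By (B2) it splits into its two components at every prime of height one, so it splits. Thus the transposition changes nothing.

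It remains to pass from $B$ to $BB_s$. Use an order in which $x$ and $xs$ are adjacent, and let $G$ be the subquotient of $B$ supported on $\{x,xs\}$. Since $A$ is free over $A^s$, the corresponding subquotient of $BB_s$ is $G\otimes_{A^s}A$.

On $G$ the right action of $f\in A^s$ equals the left action of $x(f)$. So this subquotient is the tensor product of the free left module $G$ with the lattice $A_{x,xs}$. Therefore
$$\operatorname{gr}_x(BB_s)\cong G\cong\operatorname{gr}_{xs}(BB_s),\tag3$$
naturally in $B$. ∎

We record what the maps in (B4) become under (3).

- If $xs\lhd x$, the multiplication $BB_s\to B$ induces on $\operatorname{gr}_x$ the projection $G\to\operatorname{gr}_xB$.
- If $x\lhd xs$, the map $B\to BB_s$, $b\mapsto b\alpha_s^\vee\otimes1+b\otimes\alpha_s^\vee$, induces the inclusion $\operatorname{gr}_xB\to G$. Indeed $x(\alpha_s^\vee)\otimes1+1\otimes\alpha_s^\vee$ generates the part of $A_{x,xs}$ supported at $x$.

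**3.3.2. Proposition:** *The complex $\operatorname{gr}_xF_z^\prec$ of free $A$-modules is contractible for $x\ne z$. For $x=z$ it is homotopy equivalent to $A$ in degree $0$.*

**Proof.** This is clear for $z=e$. Assume it for $F=F_z^\prec$, and consider $F_{zs}^\prec=FF_s^{\epsilon}$.

By (3), $\operatorname{gr}_x(FB_s)$ is contractible for $x\notin\{z,zs\}$, and is equivalent to $A$ for $x\in\{z,zs\}$. This proves the claim for $\operatorname{gr}_xF^\prec_{zs}$ whenever $x\ne z$.

Now $\epsilon=1$ exactly when $z\alpha_s\succ0$, that is, when $zs\lhd z$. So in both cases $\operatorname{gr}_z(FF_s^\epsilon)$ is, up to shift, the cone of one of the two maps just described. The kernel of the first and the cokernel of the second are $\operatorname{gr}_{zs}F$, which is contractible. ∎

### 3.4. Crossing walls

**3.4.1. Proposition:** *For every order $\prec$:*

*(i) $F_x^\prec$ is linear.*

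*(ii) If $x\ne z$ and $\ell_\prec(x)\ge\ell_\prec(z)$, the complex $\operatorname{Hom}^\bullet(F_x^\prec,F_z^\prec)$ of bimodule maps of all degrees is acyclic.*

**Proof.** We use induction on $n=\ell(x)$, for all orders at once. Extend $\prec$ to $Q\otimes\mathbb Q$. Number $N(x)=\{\gamma_1,\dots,\gamma_n\}$ so that $\gamma_j/\operatorname{ht}\gamma_j$ increases.

Fix a reduced word for $x$. Let $G_j$ be the product of the $F_s^{\pm1}$ along it, with exponent $-1$ exactly at the roots $\gamma_1,\dots,\gamma_j$. Then $F_x^\prec$ is one of the $G_j$, and for that $j$ we have $\ell_\prec(x)=n-2j$.

Fix any $j\ge1$ and put $\gamma=\gamma_j$. Define a new order $\prec_\gamma$ by declaring $\beta$ positive if
$$\operatorname{ht}(\gamma)\beta-\operatorname{ht}(\beta)\gamma\succ0,$$
or if this vector is zero and $\operatorname{ht}\beta>0$. Then $G_{j-1}=F_x^{\prec_\gamma}$. The displayed vector is unchanged when $\beta$ is replaced by $s_\gamma\beta$. So $s_\gamma$ preserves the $\prec_\gamma$-signs of all real roots other than $\pm\gamma$.

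Write $G_{j-1}=F'F_sF''$ and $G_j=F'F_s^{-1}F''$. Deleting the letter $s$ applies $s_\gamma$ to the later roots and does not change their signs. By 3.2.1,
$$X:=F'F''\simeq F^{\prec_\gamma}_{s_\gamma x},\qquad \ell(s_\gamma x)<n,\qquad \ell_{\prec_\gamma}(s_\gamma x)=n-2j+1 .$$
With $Y=F'B_sF''$ we have distinguished triangles
$$X(1)[-1]\to G_{j-1}\to Y\to,\qquad Y\to G_j\to X(-1)[1]\to .\tag4$$

(i) Say that a summand $B_y(m)$ in cohomological degree $i$ has *defect* $i-m$. The complexes that have a representative with all defects $\le0$ form a class closed under extensions. The same holds for defects $\ge0$. A complex in both classes is linear, since its minimal representative is a summand of every representative.

By induction $X(1)[-1]$ and $X(-1)[1]$ are linear. The shift $[1]$ lowers defects by one. So (4) gives two implications.

- If $G_{j-1}$ has defects $\le0$, then so do $Y$ and $G_j$.
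- If $G_j$ has defects $\ge0$, then so do $Y$ and $G_{j-1}$.

Both $G_0$ and $G_n$ are linear by (B5). Hence every $G_j$ is linear.

(ii) By (2) we may assume $z=e$. We must show that $\operatorname{Hom}^\bullet(G_j,A)$ is acyclic when $n\ge1$ and $n-2j\ge0$.

For a Soergel bimodule $B$, the module $\operatorname{Hom}(B,A)$ is dual to $B^e$, and $B^e=\operatorname{gr}_eB$ for a standard order. So the case $j=0$ follows from 3.3.2.

For $j\ge1$ we have $\ell_{\prec_\gamma}(s_\gamma x)\ge1$, so $s_\gamma x\ne e$. Then $\operatorname{Hom}^\bullet(X,A)$ is acyclic by induction on $n$. Now (4) carries the assertion from $G_{j-1}$ to $G_j$. ∎

## 4. Projective modules and Soergel bimodules

We use the following results of Kac and Kazhdan [KK]. Let $\mathcal P$ be the Kostant partition function. Up to a nonzero constant, the determinant of $M(\nu)\to M^\vee(\nu)$ in weight $\nu-\eta$ is
$$\prod_{\beta>0}\prod_{n\ge1}\big(2(\nu+\rho,\beta)-n(\beta,\beta)\big)^{\dim\mathfrak g_\beta\cdot\mathcal P(\eta-n\beta)} .$$
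When the factor indexed by $(\beta,n)$ vanishes, $M(\nu-n\beta)$ embeds in $M(\nu)$. Every composition factor of $M(\nu)$ is reached by a chain of such steps.

The set of positive imaginary roots is stable under $\mathcal W$ and under taking positive multiples. So for $\nu=x\cdot\lambda$ only factors with $\beta\in\Phi^+$ can vanish. Thus $M(x\cdot\lambda)\subset M(\lambda)$, and both $M(x\cdot\lambda)$ and $W(x\cdot\lambda)$ belong to $\mathcal O_\lambda$.

We abbreviate $M_T(x\cdot\lambda)$ to $M_T(x)$, and similarly for $M^\vee$, $L$ and $W$.

### 4.1. Singular vectors

Let $\chi$ be the character of $U(\mathfrak n_-)$ that sends every Chevalley generator $f_i$ to $1$.

**4.1.1. Lemma:** *If $u\in U(\mathfrak n_-)$ takes the highest vector of $M(x)$ to a nonzero singular weight vector, then $\chi(u)\ne0$.*

**Proof.** Since $M(x)\subset M(\lambda)$ and $\chi$ is multiplicative, it suffices to treat $x=e$. We prove the following by induction on the length of $z$ in the full Weyl group: if $\nu$ is regular dominant and $uv_\nu\in M(\nu)$ is a nonzero singular vector of weight $z\cdot\lambda$, then $\chi(u)\ne0$.

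For $z=e$, the weights $\lambda$ and $\nu$ are regular dominant and conjugate under the integral Weyl group. So they are equal and $u$ is a scalar.

Otherwise choose $i$ with $s_iz<z$. Write $e,h,f$ for the $i$-th $\mathfrak{sl}_2$-triple, and put
$$a=\langle\nu+\rho,h\rangle,\qquad b=\langle z(\lambda+\rho),h\rangle .$$
Then $b-a\in\mathbb Z$ and $b\notin\mathbb Z_{\ge0}$. We use complex powers of $f$, as in [KT], 2.4. The formula $[e,f^c]=cf^{c-1}(h-c+1)$ shows that $f^av_\nu$ and $f^buv_\nu$ are singular, of weights $s_i\cdot\nu$ and $s_iz\cdot\lambda$.

Suppose $a\in\mathbb Z$. Then $a>0>b$. As an $\mathfrak{sl}_2$-module, $M(\nu)$ is a sum of tensor products of finite dimensional modules with a dominant Verma module. So it is a sum of projectives of category $\mathcal O$. In such a module every singular vector of weight $b-1$ is divisible by $f^{-b}$. Hence $u=f^{-b}u'$ with $u'\in U(\mathfrak n_-)$, and induction applies to $u'v_\nu$.

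Suppose $a\notin\mathbb Z$. Then $s_i\cdot\nu$ is regular dominant, and $v'=f^av_\nu$ generates a module $M'\cong M(s_i\cdot\nu)$. We have $f^buv_\nu=u'v'$, where $u'=f^buf^{-a}\in U(\mathfrak n_-)[f^{-1}]$ and $\chi(u')=\chi(u)$.

If $u'v'\notin M'$, write $u'v'=f^{-n}w$ with $n\ge1$ and $w\in M'\setminus fM'$. The equation $ef^{-n}w=0$ gives $(h+n+1)w\in fM'$. So $hw=-(n+1)w$, which contradicts $a\notin\mathbb Z$. Thus $u'\in U(\mathfrak n_-)$, and induction applies to $u'v'$. ∎

### 4.2. Calculations in codimension one

Let $\mathfrak p\subset R$ be a prime of height one, $T=R_{\mathfrak p}$, and $k$ the residue field of $T$. A factor of the determinant can lie in $\mathfrak p$ only if its constant term vanishes. So $M_T(x)=M_T^\vee(x)$, except when
$$\mathfrak p=(\alpha^\vee),\quad\alpha\in\Phi^+,\quad x':=s_\alpha x>x .\tag5$$

In case (5) the module $M_k(x')$ is simple, and there is an embedding $\iota:M_k(x')\to M_k(x)$. In each weight the valuation of the determinant equals the dimension of $M_k(x')$. It follows that
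$$M_T^\vee(x)/M_T(x)\cong M_k(x'),\tag6$$
and that $M_k(x)$ is a nonsplit extension of $L_k(x)$ by $M_k(x')$.

The module $M_{\mathbb K}(x)$ is simple, so it is isomorphic to $W_{\mathbb K}(x)$. We fix the isomorphism so that the highest weight spaces of $M_R(x)$ and $W_R(x)$ agree. Then $M_R(x)\subset W_R(x)\subset M_R^\vee(x)$.

**4.2.1. Lemma:** *In case (5), $W_T(x)=M_T(x)$ if $\alpha\succ0$, and $W_T(x)=M_T^\vee(x)$ if $\alpha\prec0$.*

**Proof.** By (6) it is one of the two. Apply 2.4.2 to $L_k(x)$. By 2.4.3, only the subquotients with $\mu=x\cdot\lambda$ and $\mu=x'\cdot\lambda$ can have cohomology. The first has cohomology $W_k(x)$, in degree $0$.

If $\alpha\succ0$, then $x\cdot\lambda\succ x'\cdot\lambda$. The inclusion of $\operatorname{St}_{\succeq x\cdot\lambda}$ gives a map $W_k(x)\to L_k(x)$ that is bijective in the highest weight. The module $M_k^\vee(x)$ admits no such map.

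If $\alpha\prec0$, the projection to $\operatorname{St}/\operatorname{St}_{\succ x\cdot\lambda}$ gives a nonzero map $L_k(x)\to W_k(x)$. There is no such map to $M_k(x)$. ∎

**4.2.2. Lemma:** *The group $\operatorname{Ext}^1(M_T(\nu),M_T(x))$ is $k$ if (5) holds and $\nu=x'\cdot\lambda$, and is zero otherwise. The group $\operatorname{Ext}^1(M_R(\nu),M_R(x))$ vanishes unless $\nu=s_\alpha x\cdot\lambda$ with $s_\alpha x>x$.*

**Proof.** Dual Verma modules are cofree over $\mathfrak n_+$. So these groups are the spaces of singular vectors of weight $\nu$ in $M^\vee/M$. Over $T$ use (6).

Over $R$ the weight spaces of $M^\vee/M$ are torsion modules of projective dimension at most one. Their associated primes have height one, so a nonzero vector survives in some localization $R_{\mathfrak p}$. ∎

For a module $X$ with a finite filtration by the $M_T(x)$, or by the $M_R(x)$, put
$$\mathbb VX=X\Big/\sum_i(f_i-1)X .$$
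This functor is exact and takes a Verma module to a free module of rank one. Over $\mathbb K$ the module $X$ is a sum of the simple modules $M_{\mathbb K}(x)$. Hence $\mathbb VX$ is a lattice, and $\mathbb V$ is fully faithful over $\mathbb K$.

**4.2.3.** In case (5) define
$$Z_x=\{(m,m')\in M_T(x)\oplus M_T(x'):\ \bar m=\iota(\bar m')\},$$
where the bar denotes reduction modulo $\mathfrak p$. It is an extension of $M_T(x')$ by $\mathfrak pM_T(x)\cong M_T(x)$.

By 4.1.1, the linear conditions "singular of weight $x'\cdot\lambda$ and killed by $\chi$" have no nonzero solution over $R/\mathfrak m$. So they have none over $k$. Thus $\mathbb V\iota\ne0$, and $\mathbb VZ_x\cong T_{x,x'}$. In particular $Z_x$ does not split.

The first projection of $Z_x$ is $\mathfrak pM_T^\vee(x)$. Describing maps by the scalars through which they act over $\mathbb K$, we find
$$\begin{gathered}\operatorname{End}Z_x=\{(c,c')\in T^2:c\equiv c' \bmod \mathfrak p\},\qquad \operatorname{Hom}(M_T(x),Z_x)=\mathfrak p,\\ \operatorname{Hom}(Z_x,M_T(x))=T=\operatorname{Hom}(Z_x,M_T(x')),\qquad\operatorname{Hom}(Z_x,M_T^\vee(x))=\mathfrak p^{-1}.\end{gathered}\tag7$$
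The first four spaces coincide with the corresponding spaces for the lattices $T_{x,x'}$, $T_x$, $T_{x'}$.

### 4.3. Special lattices

Enumerate $\mathcal W=\{x_1,x_2,\dots\}$ so that the height of $\lambda-x_n\cdot\lambda$ does not decrease. This enumeration refines the Bruhat order. For a lattice $B$, let $B^{\ge n}$ be its projection to the components $x_n,x_{n+1},\dots$. Let $B_{[n]}$ be the kernel of $B^{\ge n}\to B^{\ge n+1}$.

**4.3.1. Definition:** A lattice $B$ over $A$ or $R$ is *special* if

(a) all $B^{\ge n}$ and all $B^x$ are free;

(b) its localization $T\otimes B$ at $(\alpha^\vee)$, $\alpha\in\Phi^+$, is a sum of lattices $T_{x,s_\alpha x}$ and $T_x$ with $x<s_\alpha x$, and its localization at any other prime of height one is a sum of lattices $T_x$.

A Soergel bimodule $B$ is special. This follows from (B1), (B2) and 3.3.1, since the enumeration is admissible for the opposite of a standard order.

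The lattice $R\otimes_AB$ is special too. Its grading is defined because that of $B$ exists once the coroots are inverted. The free quotients in (a) commute with base change. Condition (b) follows from (B2), because distinct positive coroots remain non-proportional in $\mathfrak h$.

**4.3.2. Lemma** (cf. [BM]): *Let $B,C$ be special and $x=x_n$. There is an exact sequence*
$$0\to\operatorname{Hom}(B^x,C_{[n]})\to\operatorname{Hom}(B^{\ge n},C^{\ge n})\to\operatorname{Hom}(B^{\ge n+1},C^{\ge n+1})\to0 .$$

**Proof.** Only surjectivity needs proof. Put $J_C=\{c\in C^{\ge n+1}:(0,c)\in C^{\ge n}\}$. Then $C^{\ge n}$ is the fibre product of two surjections
$$C^x\to C^{\ge n+1}/J_C\leftarrow C^{\ge n+1}.$$

By (a), membership in $J_C$ can be tested at primes of height one. By (b), $c\in J_C$ exactly when its $s_\alpha x$-component lies in $\alpha^\vee C^{s_\alpha x}$ for every $\alpha$ with $s_\alpha x>x$. The same description holds for $J_B$.

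So any morphism $\phi:B^{\ge n+1}\to C^{\ge n+1}$ takes $J_B$ to $J_C$. The induced map $B^x\to C^{\ge n+1}/J_C$ lifts to $C^x$, because $B^x$ is free. This lift together with $\phi$ is the required morphism. ∎

**4.3.3. Corollary:** *(i) For Soergel bimodules, $\operatorname{Hom}(R\otimes B,R\otimes C)=R\otimes_A\operatorname{Hom}(B,C)$. The ring $\operatorname{End}(R\otimes B_y)$ is local.*

*(ii) A special lattice $C$ over $R$ is a sum of lattices $R\otimes B_y$. The last element of its support occurs among the $y$.*

**Proof.** (i) The left terms in 4.3.2 commute with base change, which gives the first claim. By (B3), $\operatorname{End}(R\otimes B_y)/\mathfrak m$ is a finite dimensional nonnegatively graded algebra with $\mathbb C$ in degree $0$. Hence the ring is local.

(ii) Let $y=x_n$ be last in the support. Choose maps $R\otimes B_y^{\ge n}\to C^{\ge n}\to R\otimes B_y^{\ge n}$ whose composition is the identity, and lift them by 4.3.2. The resulting endomorphism of $R\otimes B_y$ is the identity on the $y$-component, so it is invertible by (i). A complement to this summand of $C$ is again special, and we use induction on the rank. ∎

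### 4.4. Projective modules

For $\mu\le\lambda$, let $Y_\mu$ be the module over $R$ induced from the $\mathfrak b_+$-module $U(\mathfrak n_+)\otimes R(\mu)$ modulo its weights $\not\le\lambda$. It represents the functor $X\mapsto X_\mu$. It has a finite Verma flag, in which $M_R(\mu)$ occurs once and all other highest weights are $>\mu$.

By 4.2.2 the flag can be rearranged to give an exact sequence
$$0\to Y'_\mu\to Y_\mu\to P_\mu\to0 .\tag8$$
Here $P_\mu$ has a flag by modules $M_R(x)$, and $Y_\mu'$ has a flag by Verma modules with highest weights outside $\mathcal W\cdot\lambda$. Hence $\operatorname{Hom}(P_\mu,X)=X_\mu$ whenever all singular weights of $X$ lie in $\mathcal W\cdot\lambda$. The same is true after any base change.

**4.4.1. Proposition:** *The functor $\mathbb V$ is fully faithful on the modules $P_\mu$, and the lattices $\mathbb VP_\mu$ are special.*

**Proof.** Put $P=P_\mu$, and localize at a prime $\mathfrak p$ of height one. If $\mathfrak p$ contains no coroot of $\Phi$, the Verma flag splits by 4.2.2.

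If $\mathfrak p=(\alpha^\vee)$, then by 4.2.2 the localization is a sum, over pairs $x<x'=s_\alpha x$, of extensions of $M_T(x')^{b}$ by $M_T(x)^{a}$. The class of such an extension is a matrix over $k$. Diagonalizing it gives a sum of modules $M_T(x)$, $Z_x$ and $M_T(x')$. The last cannot occur: the projection of $T\otimes P$ onto it would lift to $Z_x$ and split $Z_x$. This proves (b).

By (7), after each such localization $\mathbb V$ is bijective on maps from $P$ to $P_\nu$ and to $M_R(x)$. The targets and their lattices are free over $R$. So $\mathbb V$ is bijective on these maps over $R$.

The flag of $P$ can be arranged in the order of the enumeration. Then $(\mathbb VP)^{\ge n}$ is $\mathbb V$ of a quotient with a Verma flag, so it is free.

Finally let $J=\operatorname{Hom}(P,M_R(x))=M_R(x)_\mu$, a free $R$-module. The image of the evaluation map $\mathbb VP\to J^*$ is $(\mathbb VP)^x$. To see that this map is onto, it is enough to show that $\mathbb V\phi\ne0$ for every nonzero $\phi:P/\mathfrak mP\to M(x)$. The image of $\phi$ contains a nonzero singular vector, so this follows from 4.1.1. Thus $(\mathbb VP)^x\cong J^*$ is free. ∎

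**4.4.2.** By 4.4.1 and 4.3.3 there is an additive functor $B\mapsto\mathbb P_R(B)$ from Soergel bimodules to summands of finite sums of the $P_\mu$, with $\mathbb V\mathbb P_R(B)=R\otimes_AB$. Every $P_\mu$ lies in its essential image.

Put $\mathbb P(B)=\mathbb P_R(B)/\mathfrak m$. This is a projective object of $\mathcal O_\lambda$, and
$$\operatorname{Hom}_{\mathfrak g}(\mathbb P(B),\mathbb P(C))=\mathbb C\otimes_A\operatorname{Hom}(B,C).\tag9$$

Let $P$ be a module with a flag arranged in the order of the enumeration. The submodule $P\cap\bigoplus_{m<n}(\mathbb K\otimes P)^{x_m}$ is a step of the flag and is preserved by all endomorphisms. So summands inherit such flags. Thus $\mathbb P(B_y)$ has a flag by modules $M(z)$ with $z\le y$, and maps onto $M(y)$. Its endomorphism ring is local, so it is the projective cover of $L(y)$.

### 4.5. Identification of Wakimoto modules

**4.5.1. Theorem:** *There is an isomorphism, natural in the Soergel bimodule $B$,*
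$$\operatorname{Hom}_{\mathfrak g}\big(\mathbb P(B),W(z)\big)\cong(\mathbb C\otimes_A\operatorname{gr}_zB)^* .$$

**Proof.** Put $c_z=\prod\alpha^\vee$, the product over those $\alpha\in N(z)$ with $\alpha\succ0$. We claim that
$$\operatorname{Hom}(\mathbb P_R(B),W_R(z))=c_z\cdot(R\otimes\operatorname{gr}_zB)^*$$
inside the dual of the $z$-component of $\mathbb K\otimes B$.

The left side is a summand of a finite sum of weight spaces of $W_R(z)$. So it is free and commutes with reduction modulo $\mathfrak m$. The right side is free by 3.3.1, and $R\otimes\operatorname{gr}_zB=\operatorname{gr}_z(R\otimes B)$. It therefore suffices to compare the two sides at each prime of height one, on each of the summands found in 4.4.1.

On a summand $M_T(z)$ both sides are $T$. Indeed in this case either $\mathfrak p$ contains no coroot of $\Phi$, or $\mathfrak p=(\alpha^\vee)$ with $\alpha\notin N(z)$, so $c_z$ is a unit.

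Now consider $Z_x$. The module $\operatorname{gr}T_{x,x'}$ is $T$ at the $\lhd$-larger of $x,x'$, and $\mathfrak p$ at the smaller. Moreover $x'\lhd x$ exactly when $\alpha\succ0$.

- Let $z=x$. Then $c_z$ is a unit. The right side is $T$ if $\alpha\succ0$, and $\mathfrak p^{-1}$ if $\alpha\prec0$. By 4.2.1 and (7), so is the left side.
- Let $z=x'$. Then $\alpha\in N(z)$. The right side is $\alpha^\vee\mathfrak p^{-1}=T$ if $\alpha\succ0$, and $T$ if $\alpha\prec0$. The left side is $T$ by (7), since $W_T(x')=M_T(x')$.

This proves the claim. Reduce it modulo $\mathfrak m$. ∎

## 5. Semi-infinite cohomology and the semi-infinite BGG resolution

Put $\mathcal F_x=\mathbb P(F_x^\prec)$, using a reduced word for $x$. By 4.5.1 and 3.3.2,
$$\operatorname{Hom}_{\mathfrak g}^\bullet(\mathcal F_x,W(z))\simeq\begin{cases}\mathbb C\text{ in degree }0,&z=x,\\0,&z\ne x.\end{cases}\tag{10}$$

### 5.1. Proof of Theorem A

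**5.1.1.** Part (i) is Corollary 2.4.3 with $\Omega=\mathcal W\cdot\lambda$.

**5.1.2.** The terms of $\operatorname{St}(M)$ need not lie in $\mathcal O_\lambda$. So for (ii) we compute $\operatorname{RHom}$ in the category of all weight modules with weights $\le\lambda$, where the $Y_\mu/\mathfrak m$ are projective generators.

In this category the truncated Chevalley–Eilenberg complex is a finite projective resolution of $M(\nu)$. It gives
$$\operatorname{RHom}(M(\nu),X)=(X\otimes\Lambda(\mathfrak n_+^*))_\nu .\tag{11}$$
Apply 5.1.1 to the opposite of a standard order. It shows that (11) is acyclic for $X\in\mathcal O_\lambda$ and $\nu\notin\mathcal W\cdot\lambda$. By (8),
$$\operatorname{RHom}(\mathcal F_x,X)\simeq\operatorname{Hom}^\bullet_{\mathfrak g}(\mathcal F_x,X)\qquad\text{for }X\in\mathcal O_\lambda .$$

Now apply $\operatorname{RHom}(\mathcal F_x,-)$ to $\operatorname{St}(M)\simeq M$. Use the finite filtration of the Remark after 2.4.2, with $\kappa=x\cdot\lambda$. Its subquotients are of three kinds.

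- Subquotients with no weight $\ge x\cdot\lambda$. They contribute nothing by (11), because the terms of $\mathcal F_x$ have flags by modules $M(z)$ with $z\cdot\lambda\ge x\cdot\lambda$.
- Subquotients with $\mu\notin\mathcal W\cdot\lambda$. They are acyclic by (i).
- Subquotients with $\mu=z\cdot\lambda$. They are quasi-isomorphic to $W(z)\otimes H^{\frac\infty2+\bullet}(\bar{\mathfrak a},M)_{z\cdot\lambda}$.

By (10) only $z=x$ contributes, and its contribution is $H^{\frac\infty2+\bullet}(\bar{\mathfrak a},M)_{x\cdot\lambda}$. The filtration is natural in $M$, so (ii) follows.

**5.1.3.** By 3.4.1(i) we may replace $F_x^\prec$ by a complex whose $i$-th term is $\bigoplus_yB_y(i)^{\oplus m_{y,i}}$. The class of $F_s^{\pm1}$ is $\delta_s^{\pm1}$. So (B3) gives
$$g^\prec_{y,x}(v)=\sum_im_{y,i}(-v)^i .$$

The components of the differential are maps $B_y\to B_z$ of degree one. By (9) they become non-isomorphisms between indecomposable projectives, and these are killed by $\operatorname{Hom}(-,L)$ for every simple $L$. Hence $\operatorname{Hom}^\bullet(\mathcal F_x,L(y))$ has zero differential, and has dimension $m_{y,i}$ in degree $-i$. Together with (ii), this proves (iii). ∎

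**5.1.4. Corollary:** *We have*
$$H^{\frac\infty2-i}(\bar{\mathfrak a},L(\lambda))=\bigoplus_{\ell_\prec(x)=i}\mathbb C_{x\cdot\lambda}.$$

**Proof.** The coefficient of $b_e$ is the character $\delta_s\mapsto-v$ of the Hecke algebra. So $g^\prec_{e,x}=(-v)^{\ell_\prec(x)}$. ∎

### 5.2. The resolution

Theorem B is a special case of the following statement.

**5.2.1. Theorem:** *For $M\in\mathcal O_\lambda$ there is a spectral sequence of $\mathfrak g$-modules, finite in each weight,*
$$E_1^{p,q}=\bigoplus_{\ell_\prec(x)=-p}W(x\cdot\lambda)\otimes H^{\frac\infty2+p+q}(\bar{\mathfrak a},M)_{x\cdot\lambda}\ \Longrightarrow\ M,$$
*with $M$ placed in degree $0$.*

**Proof.** Let $\mathcal K$ be the bounded homotopy category of Soergel bimodules, with morphisms of all degrees. Let $\mathcal K_j$ be the triangulated subcategory generated by the $F_x^\prec$ with $\ell_\prec(x)=j$.

The complex $F_x^\prec$ contains $B_x$ once, and otherwise only $B_y$ with $y<x$. So the $\mathcal K_j$ generate $\mathcal K$. By 3.4.1(ii) there are no nonzero morphisms from $\mathcal K_j$ to $\mathcal K_{j'}$ for $j>j'$. We thus have a semiorthogonal decomposition. Every Soergel bimodule $B$ has a finite functorial tower of triangles
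$$B_{\ge j+1}\to B_{\ge j}\to B_{(j)}\to,\qquad B_{(j)}\in\mathcal K_j .$$

The generators of $\mathcal K_j$ are mutually orthogonal, by 3.4.1(ii). They are invertible, so $\operatorname{Hom}^\bullet(F_x^\prec,F_x^\prec)\simeq A$. Hence for every $Y\in\mathcal K_j$ the evaluation map
$$\bigoplus_{\ell_\prec(x)=j}\operatorname{Hom}^\bullet(F_x^\prec,Y)\otimes_AF_x^\prec\to Y$$
is an isomorphism; only finitely many summands are nonzero. Applying $\operatorname{gr}_x$ and using 3.3.2 gives $\operatorname{Hom}^\bullet(F_x^\prec,Y)\simeq\operatorname{gr}_xY$.

For $\ell_\prec(x)=j$ the functor $\operatorname{gr}_x$ kills every $\mathcal K_{j'}$ with $j'\ne j$. So $\operatorname{gr}_xB_{(j)}\simeq\operatorname{gr}_xB$, which is a free module in degree $0$. Therefore
$$B_{(j)}\cong\bigoplus_{\ell_\prec(x)=j}\operatorname{gr}_xB\otimes_AF_x^\prec ,$$
naturally in $B$.

Apply the cohomological functor $H^\bullet\operatorname{Hom}_{\mathfrak g}(\mathbb P(-),M)$ to the tower. We obtain a finite spectral sequence, natural in $B$, that converges to $\operatorname{Hom}_{\mathfrak g}(\mathbb P(B),M)$. By 4.5.1 and Theorem A(ii), its first term is $\operatorname{Hom}_{\mathfrak g}(\mathbb P(B),E_1^{p,q})$, with $E_1^{p,q}$ as in the statement.

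Finally choose $B$ with $\mathbb P_R(B)=P_\mu$. Then $\operatorname{Hom}_{\mathfrak g}(\mathbb P(B),-)$ is the $\mu$-weight space functor on $\mathcal O_\lambda$. By Yoneda's lemma, the action of a root vector on weight spaces is induced by a morphism between these projectives. By (9) that morphism comes from a bimodule map. So the sum of the spectral sequences over all $\mu$ is a spectral sequence of $\mathfrak g$-modules. ∎

**5.2.2. Proof of Theorem B.** Take $M=L(\lambda)$. By 5.1.4, $E_1^{p,q}=0$ for $q\ne0$, and
$$E_1^{p,0}=\bigoplus_{\ell_\prec(x)=-p}W(x\cdot\lambda).$$
So $E_2=E_\infty$, and $(E_1^{\bullet,0},d_1)$ is the required complex. ∎
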